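\documentclass[11pt,notitlepage]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\vs}[1]{\langle #1 \rangle}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the product of vector spaces in a division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a division ring and $K$ a subfield of its center. Let $\mu_{K,L}(r,s)$ be the least dimension of the span of $AB$, for $K$-subspaces $A,B\subset L$ of dimensions $r,s$. When $L$ is commutative, this number is known to equal
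$$
\kappa_{K,L}(r,s)=\min_h\,(\lceil r/h\rceil+\lceil s/h\rceil-1)h,
$$
the minimum being over the dimensions of the finite-dimensional division rings between $K$ and $L$. We prove that $\mu_{K,L}\ge\kappa_{K,L}$ for every division ring, with equality whenever $\dim_KL$ is infinite. In finite dimension, equality holds for large classes of algebras, but we show that it can fail. For central division algebras of prime degree $p$ over a field containing a primitive $p$-th root of unity, it holds if and only if the algebra is cyclic.
\end{abstract}

\section{Introduction}

Let $L$ be a division ring and let $K$ be a subfield of its center. For $K$-subspaces $A,B$ of $L$, write $\vs{AB}$ for the $K$-span of the products $ab$ with $a\in A$, $b\in B$. Given positive integers $r,s\le\dim_KL$, set
$$
\mu_{K,L}(r,s)=\min\{\dim_K\vs{AB}\;:\;\dim_KA=r,\ \dim_KB=s\}.
$$
We compare this function with
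$$
\kappa_{K,L}(r,s)=\min_h\,(\lceil r/h\rceil+\lceil s/h\rceil-1)h,
$$
where $h$ ranges over the $K$-dimensions of the finite-dimensional division rings $H$ with $K\subset H\subset L$.

Eliahou, Kervaire and Lecouvey \cite{EKL} proved that $\mu_{K,L}=\kappa_{K,L}$ if $L$ is commutative and its algebraic elements are separable over $K$. Their lower bound comes from the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. Bachoc, Serra and Z\'emor \cite{BSZ} later freed that theorem from separability. By \cite[Section 8]{EKL}, the formula is therefore known for all commutative $L$. Here we remove commutativity.

\begin{theorem}\label{main}
Let $L$ be a division ring and $K$ a subfield of its center. For all positive integers $r,s\le\dim_KL$, we have
$$
\mu_{K,L}(r,s)\ \ge\ \kappa_{K,L}(r,s).
$$
If $\dim_KL$ is infinite, then $\mu_{K,L}(r,s)=\kappa_{K,L}(r,s)$ for all $r,s\ge1$.
\end{theorem}

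One would like equality to hold in finite dimension too. It often does, but not always. Recall that a division algebra of finite dimension $m^2$ over its center is said to have \emph{degree} $m$. It is the tensor product of its \emph{primary components} $L_p$, where $L_p$ has degree a power of the prime $p$. It is \emph{cyclic} if one of its maximal commutative subfields is a cyclic extension of the center.

\begin{theorem}\label{finite}
For division rings $L$ of finite dimension $n$ over $K$, the following hold.
\begin{enumerate}
\item[(i)] Suppose that $K$ is the center of $L$, and that each $L_p$ has a maximal commutative subfield obtained from $K$ by a tower of cyclic extensions of degree $p$. Then, for all $1\le r,s\le n$,
$$
\mu_{K,L}(r,s)=\kappa_{K,L}(r,s)=\min_{h\mid n}\,(\lceil r/h\rceil+\lceil s/h\rceil-1)h.
$$
\item[(ii)] There is a division ring $L$ of dimension $392$ over $\Q$ such that
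$$
\mu_{\Q,L}(84,84)>\kappa_{\Q,L}(84,84)=140.
$$
\item[(iii)] Suppose that $L$ has center $K$ and prime degree $p$, and that $K$ contains a primitive $p$-th root of unity. Then $\mu_{K,L}=\kappa_{K,L}$ if and only if $L$ is cyclic.
\end{enumerate}
\end{theorem}

Earlier work is discussed in Section~\ref{link}. After some preparation in Section~\ref{atoms}, we prove the lower bound in Section~\ref{lower}. The constructions giving equality are in Section~\ref{optimality}, and examples follow in Section~\ref{examples}. Parts (ii) and (iii) of Theorem~\ref{finite} are proved in Sections~\ref{counter} and~\ref{prime}. The last section transfers the lower bound to groups.

\section{Links with additive number theory}\label{link}

For a group $G$, let $\mu_G(r,s)$ be the least cardinality of a product set $AB$ with $|A|=r$ and $|B|=s$. Define $\kappa_G(r,s)$ by the same formula as above, with $h$ ranging over the orders of the finite subgroups of $G$. Eliahou, Kervaire and Plagne \cite{EKP} showed that $\mu_G=\kappa_G$ for finite abelian groups, and this was the model for \cite{EKL}. In both settings the lower bound rests on Kneser's theorem, which fails in nonabelian groups.

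In division rings, Kneser-type theorems have been obtained when the elements of one factor commute with each other; see Lecouvey \cite{Lec} and Beck and Lecouvey \cite{BL}. For arbitrary factors, the closest result we know is the linear version, due to Eliahou and Lecouvey \cite{EL}, of a theorem of Olson \cite{Ols}. It provides an intermediate division ring $H$, of dimension $h$, and a left or right $H$-subspace of $\vs{AB}$ of $K$-dimension at least $r+s-h$. This gives
\begin{equation}\label{olsonbound}
\dim_K\vs{AB}\ \ge\ (\lceil (r+s)/h\rceil-1)h.
\end{equation}
Whenever $\lceil (r+s)/h\rceil<\lceil r/h\rceil+\lceil s/h\rceil$, this falls short by $h$ of the corresponding term of $\kappa_{K,L}$. Theorem~\ref{main} closes the gap.

Our proof uses no form of Kneser's theorem. It is built on Hamidoune's method of atoms \cite{Ham}, which was brought to vector spaces in \cite{Lec,BSZV,BSZ}. From DeVos \cite{DeV} and Boothby, DeVos and Montejano \cite{BDM} we borrow the language of trios and the idea of purification, which consists in filling up cosets one at a time. The main new points are a gap for subspaces of an atom (Lemma~\ref{gap}) and its use, with Lemma~\ref{ranktwo}, to show that at most one purification step can be of the troublesome kind.

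The same argument yields the following statement.

\begin{theorem}\label{groups}
For every group $G$ and all positive integers $r,s\le|G|$, we have $\mu_G(r,s)\ge\kappa_G(r,s)$.
\end{theorem}

For finite solvable groups, Eliahou and Kervaire \cite{EK} proved the weaker bound in which $h$ ranges over all divisors of $|G|$. We have not seen Theorem~\ref{groups} stated, although it may well be deducible from DeVos's classification \cite{DeV} of the pairs of sets with $|AB|<|A|+|B|$.

We use standard facts on central simple algebras, including their description over number fields, as found in \cite{Pie}.

\section{Fragments and atoms}\label{atoms}

Let $n=\dim_KL\le\infty$. From now on, a \emph{subspace} is a finite-dimensional $K$-subspace of $L$. A \emph{subfield} is a subspace which contains $1$ and is closed under multiplication; it is a division ring, not necessarily commutative. We write $|X|$ for $\dim_KX$ and $XY$ for $\vs{XY}$. The dimensions of subfields $H,H_1,\dots$ are denoted by $h,h_1,\dots$ Every statement has a \emph{mirror image}, obtained by applying it to the opposite ring.

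The \emph{deficiency} of a pair of nonzero subspaces is
$$
\delta(A,B)=|A|+|B|-|AB|\ \le\ \min\{|A|,|B|\}.
$$
Since $A(X+Y)=AX+AY$ and $A(X\cap Y)\subset AX\cap AY$, we have, whenever $X\cap Y\ne0$,
\begin{gather}
\delta(A,X+Y)+\delta(A,X\cap Y)\ \ge\ \delta(A,X)+\delta(A,Y),\label{super}\\
|A(X+Y)|\ \le\ |AX|+|AY|-|A|.\label{sum}
\end{gather}

Let $\rho_h(m)\in\{0,\dots,h-1\}$ be the residue of $-m$ modulo $h$. Note that $\rho_h(m-w)\le\rho_h(m)+w$ for $w\ge0$. We say that a subfield $H$ is \emph{adapted} to $(A,B)$ if
$$
\delta(A,B)+\rho_h(|A|)+\rho_h(|B|)\le h.
$$
This is the same as $|AB|\ge(\lceil |A|/h\rceil+\lceil |B|/h\rceil-1)h$. We say that $L$ has \emph{property} (P) if every pair of nonzero subspaces has an adapted subfield. Thus (P) is the inequality $\mu_{K,L}\ge\kappa_{K,L}$. The subfield $K$ is adapted to any pair with $\delta(A,B)\le1$.

\medskip
Suppose for the moment that $n<\infty$. Composing the reduced trace with a nonzero $K$-linear form on the center, we get a nonzero $K$-linear form $\tau$ on $L$ with $\tau(xy)=\tau(yx)$. The bilinear form $\tau(xy)$ is nondegenerate, and $X^\perp$ denotes the orthogonal of $X$. A \emph{trio} is a triple $(A,B,C)$ of nonzero subspaces with $\tau(ABC)=0$. Its \emph{deficiency} is $|A|+|B|+|C|-n$. This number is at most $\delta(A,B)$, with equality if $C=(AB)^\perp$. A cyclic permutation of a trio is a trio, and $(A,C,B)$ is a trio in the opposite ring.

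\begin{lemma}\label{symmetry}
Let $(A,B,C)$ be a trio of deficiency $\delta\ge1$, and let $h$ divide $n$. The condition $\delta+\rho_h(|A|)+\rho_h(|B|)\le h$ is invariant under all permutations of $A,B,C$.
\end{lemma}
\begin{proof}
The number $\delta+\rho_h(|A|)+\rho_h(|B|)+\rho_h(|C|)$ is a positive multiple of $h$, and $\rho_h(|C|)<h$. So the condition holds if and only if this number equals $h$.
\end{proof}

We return to arbitrary $n$. For a nonzero subspace $A\ne L$, set
$$
\eps(A)=\max\{\delta(A,X)\;:\;X\ne0,\ AX\ne L\}\ \ge1.
$$
A subspace $X$ attaining the maximum is a \emph{right fragment} of $A$. If $X$ is one, so is $Xx$ for $x\ne0$.

If $n<\infty$, then $\eps(A)$ is the largest deficiency of a trio containing $A$. Hence it is also the maximum of $\delta(Y,A)$ over the $Y\ne0$ with $YA\ne L$. The maximizers $Y$ are the \emph{left fragments}. If $X$ is a right fragment, then $(AX)^\perp$ is a left fragment. If $n=\infty$, we consider right fragments only.

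An \emph{atom} of $A$ is a fragment which contains $1$ and has least dimension among all fragments, left or right. It is called a left or right atom according to its side. Atoms always exist.

\begin{lemma}\label{atom}
Let $H\ni1$ be a right fragment of $A$, of least dimension among right fragments. If $X$ is a right fragment with $|H|+|AX|\le n$, then $HX=X$, and $H$ is a subfield. In particular, a right atom $H$ is a subfield, and $HX=X$ for every right fragment $X$.
\end{lemma}
\begin{proof}
Write $\eps=\eps(A)$, and let $0\ne x\in X$. By (\ref{sum}),
$$
|A(X+Hx)|\le|AX|+|AH|-|A|=|AX|+|H|-\eps<n.
$$
Hence $\delta(A,X+Hx)\le\eps$, and (\ref{super}) shows that $X\cap Hx$ is a right fragment. By minimality, $Hx\subset X$. Thus $HX=X$. Since $|H|\le|X|$ and $\delta(A,H)=\delta(A,X)$, we have $|AH|\le|AX|$. So the argument also applies with $X=H$, and gives $HH=H$.

If $H$ is a right atom, the condition $|H|+|AX|\le n$ always holds. This is clear for $n=\infty$. For $n<\infty$, the left fragment $(AX)^\perp$ has dimension at least $|H|$.
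\end{proof}

Thus an atom $H$ of $A$ is a subfield distinct from $L$, and
\begin{equation}\label{residue}
1\le\eps(A)\le h,\qquad \rho_h(|A|)=h-\eps(A).
\end{equation}
The next lemma is a linear form of a bound of Olson \cite{Ols}; compare \cite{EL}.

\begin{lemma}\label{half}
Suppose that $n<\infty$, and that $A\ni1$ generates $L$ as a $K$-algebra. If $X\ne0$ and $AX\ne L$, then $\delta(A,X)\le|A|/2$.
\end{lemma}
\begin{proof}
Let $H$ be an atom of $A$, say a right atom. Since $H\ne L$, we have $A\not\subset H$, and so $|AH|\ge2h$. Therefore $\eps(A)=|A|+h-|AH|\le|A|-|AH|/2\le|A|/2$.
\end{proof}

We now treat pairs in which one factor lies in a subfield.

\begin{lemma}\label{flag}
Let $X\ni1$ be a subspace generating a subfield $H$, and let $Y\ne0$ satisfy $\delta(X,Y)\ge1$. Let $y_1,\dots,y_k\in Y$ be a basis of the left $H$-space $HY$. Put $V_i=Hy_1+\dots+Hy_i$, $V_0=0$, and
$$
Y_i=\{\eta\in H\;:\;\eta y_i\in Y+V_{i-1}\}.
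$$
There is an index $j$ such that $XY_i=H$ for all $i\ne j$. Moreover, with $w=\sum_{i\ne j}(h-|Y_i|)$, we have
$$
\delta(X,Y)\le\delta(X,Y_j)-w,\qquad \delta(H,Y)=|Y_j|-w.
$$
\end{lemma}
\begin{proof}
Identify $V_i/V_{i-1}$ with $H$ by means of $y_i$. Then $Y_i$ is the image of $Y\cap V_i$, it contains $1$, and the image of $XY\cap V_i$ contains $XY_i$. Hence $|Y|=\sum|Y_i|$, and
$$
|X|>|X|-\delta(X,Y)=|XY|-|Y|\ \ge\ \sum_i(|XY_i|-|Y_i|).
$$
All terms of the sum are nonnegative. By Lemma~\ref{half}, applied in $H$, a term with $XY_i\ne H$ is at least $|X|/2$. So there is at most one such term, and $j$ exists. The sum is then $|X|-\delta(X,Y_j)+w$, which gives the inequality. Finally, $\delta(H,Y)=h+|Y|-kh=|Y_j|-w$.
\end{proof}

\begin{corollary}\label{inside}
Let $X,H,Y$ be as in Lemma~\ref{flag}.
\begin{enumerate}
\item[(a)] We have $\delta(X,Y)\le\delta(H,Y)$.
\item[(b)] If $H$ has property {\rm(P)}, then some subfield of $H$ is adapted to $(X,Y)$.
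\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from $\delta(X,Y_j)\le|Y_j|$. For (b), let $H_1\subset H$ be adapted to $(X,Y_j)$. We have $|Y|\equiv|Y_j|-w \pmod{h}$ and $h_1\mid h$, so $\rho_{h_1}(|Y|)\le\rho_{h_1}(|Y_j|)+w$. Since $\delta(X,Y)\le\delta(X,Y_j)-w$, the subfield $H_1$ is adapted to $(X,Y)$.
\end{proof}

\section{Proof that $\kappa_{K,L}$ is a lower bound}\label{lower}

Up to and including Proposition~\ref{key}, we fix a nonzero subspace $A\ne L$ having a right atom $H$. We write
$$
r=|A|,\qquad \eps=\eps(A),\qquad P=AH,
$$
so that $P\ne L$ and $|P|=r+h-\eps$.

\begin{lemma}\label{gap}
Let $X\subset H$ be a nonzero subspace. If $AX=P$, then $\delta(A,X)=\eps-(h-|X|)$. If $AX\ne P$, then $\delta(A,X)\le\eps/2$.
\end{lemma}
\begin{proof}
The first assertion is immediate. For the second, we may assume that $\delta(A,X)\ge1$. After multiplying $X$ on the right by an element of $H$, we may also assume that $1\in X$. Let $H_1\subset H$ be the subfield generated by $X$. We use the mirror images of Lemma~\ref{flag} and Corollary~\ref{inside}.

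Suppose first that $H_1\ne H$, and put $\sigma=\delta(A,H_1)$. Then $\delta(A,X)\le\sigma\le h_1$ by Corollary~\ref{inside}(a), and $\sigma<\eps$ by the minimality of $H$. Both $\sigma$ and $\eps$ are congruent to $r$ modulo $h_1$. Hence $\eps\ge\sigma+h_1\ge2\sigma$, as required.

Suppose now that $H_1=H$. Let $\varphi$ be a nonzero $K$-linear form on $P$ which vanishes on $AX$, and put
$$
V=\{x\in P\;:\;\varphi(xH)=0\}.
$$
This is a proper right $H$-subspace of $P$. Its codimension over $K$ is at most $h$, hence exactly $h$. Since $A$ has codimension less than $h$ in $P$, the space $A\cap V$ spans $V$ over $H$. So $P$ has a right $H$-basis $a_1,\dots,a_k\in A$ whose first $k-1$ members span $V$. Apply Lemma~\ref{flag} with this basis. The last of the resulting subspaces $A_1,\dots,A_k$ of $H$ satisfies $A+V=a_kA_k\oplus V$. As $\varphi$ vanishes on $AX+V$, we have $A_kX\ne H$. Therefore $j=k$, and for some $w\ge0$,
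$$
\delta(A,X)\le\delta(A_k,X)-w,\qquad \eps=|A_k|-w.
$$
Let $H_2\subset H$ be the subfield generated by $A_k$. Then $AH_2\subset a_kH_2\oplus V$, so
$$
\delta(A,H_2)\ge r+h_2-(h_2+|P|-h)=\eps.
$$
The minimality of $H$ forces $H_2=H$. Now Lemma~\ref{half}, applied in $H$, gives $\delta(A_k,X)\le|A_k|/2$. Hence $\delta(A,X)\le|A_k|/2-w\le\eps/2$.
\end{proof}

We next describe one purification step. Let $B$ be a subspace, and let $b\ne0$ be such that
$$
X=\{x\in H\;:\;xb\in B\}
$$
is nonzero. Put $B^+=B+Hb$. Then $|B^+|=|B|+h-|X|$, and (\ref{super}) and (\ref{sum}) give
\begin{gather}
\delta(A,B^+)\ \ge\ \delta(A,B)+\eps-\delta(A,X),\label{gain}\\
|AB^+|\ \le\ |AB|+h-\eps.\label{growth}
\end{gather}
We call the step \emph{neutral} if $AX=P$. In that case $AHb=AXb\subset AB$, so
\begin{equation}\label{neutral}
AB^+=AB,\qquad \delta(A,B^+)=\delta(A,B)+h-|X|.
\end{equation}
Otherwise we call it \emph{strict}. For a strict step, (\ref{gain}) and Lemma~\ref{gap} give
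\begin{equation}\label{strict}
\delta(A,B^+)\ \ge\ \delta(A,B)+\eps/2.
\end{equation}
Two strict steps thus push a positive deficiency above $\eps$, which is only possible if the product fills $L$. The next lemma will exclude this possibility.

\begin{lemma}\label{ranktwo}
Suppose that $n<\infty$ and $|P|=2h$. If $Z$ is a subspace with $\eps\le|Z|\le h-\eps$, then $\delta(Z,A)\le\eps/2$.
\end{lemma}
\begin{proof}
Here $r=h+\eps$. Assume that $\delta(Z,A)>\eps/2$. After multiplying $Z$ on the left, we may assume that $1\in Z$.

We first show that $ZP=P$. We have $|ZA|<r+|Z|\le2h<n$, so $B=(ZA)^\perp$ is nonzero. The trio $(A,B,Z)$ shows that $\delta(A,B)\ge\delta(Z,A)>\eps/2$. Moreover $B$ is contained in $A^\perp$, with codimension $|ZA|-r<h$. Let $0\ne b\in P^\perp$. Then $Hb\subset A^\perp$, and so $Hb\cap B\ne0$. The space $B^+=B+Hb$ lies in $A^\perp$. Hence $AB^+\ne L$ and $\delta(A,B^+)\le\eps$. By (\ref{strict}), the step from $B$ to $B^+$ must be neutral, so $Ab\subset AB$. It follows that $\tau(ZAb)=\tau(AbZ)=0$. We have shown that $P^\perp\subset(ZA)^\perp$. Thus $ZA\subset P$, and $ZP=P$.

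Let $H_1$ be the subfield generated by $Z$. Then $P$ is a left $H_1$-space, so $h_1$ divides $2h$. Put $\sigma=\delta(H_1,A)$. Since $H_1A\subset P\ne L$, we have $\sigma\le\eps$. By Corollary~\ref{inside}(a), we have $\sigma>\eps/2$. Now
$$
\eps-\sigma=|H_1A|-h_1-h,
$$
so $2(\eps-\sigma)$ is a multiple of $h_1$. As $0\le2(\eps-\sigma)<\eps\le|Z|\le h_1$, we get $\sigma=\eps$. The same formula now shows that $h_1$ divides $h$. But $H_1$ is a left fragment, so $h_1\ge h$. Hence $h_1=h$, and $H_1$ is a left atom of $A$.

The mirror image of Lemma~\ref{gap} therefore applies to $Z\subset H_1$. It gives either $\delta(Z,A)=\eps-(h-|Z|)\le0$ or $\delta(Z,A)\le\eps/2$. Both contradict our assumption.
\end{proof}

\begin{proposition}\label{key}
Assume that every subfield of the right atom $H$ has property {\rm(P)}. Let $B$ be a nonzero subspace with $|A|+|AB|\le n$. Then some subfield of $H$ is adapted to $(A,B)$.
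\end{proposition}
\begin{proof}
Put $\delta=\delta(A,B)$. We may assume that $\delta\ge1$. If $|P|=h$, then $1\in a^{-1}A\subset H$ for any nonzero $a\in A$, and we conclude by applying Corollary~\ref{inside}(b) to $(a^{-1}A,B)$. So assume that $|P|\ge2h$. Then
\begin{equation}\label{room}
n-|AB|\ \ge\ r\ \ge\ h+\eps.
\end{equation}
Choose a basis $b_1,\dots,b_k\in B$ of the left $H$-space $HB$. Set $B_0=B$ and
$$
B_i=B_{i-1}+Hb_i,\qquad X_i=\{x\in H\;:\;xb_i\in B_{i-1}\}.
$$
Each $X_i$ contains $1$, and $B_k=HB$. Hence $|HB|-|B|=\sum_i(h-|X_i|)$. We argue according to the number of strict steps.

\smallskip
\noindent\emph{No strict step.} By (\ref{neutral}), we have $AB_k=AB\ne L$. Therefore
$$
\eps\ \ge\ \delta(A,B_k)=\delta+|HB|-|B|\ \ge\ \delta+\rho_h(|B|).
$$
Since $\rho_h(r)=h-\eps$, the subfield $H$ is adapted to $(A,B)$.

\smallskip
\noindent\emph{Exactly one strict step.} Let $j$ be its index, and put $w=\sum_{i\ne j}(h-|X_i|)$. By (\ref{growth}), (\ref{neutral}) and (\ref{room}), we have $|AB_k|\le|AB|+h-\eps<n$. Hence, by (\ref{gain}) and (\ref{neutral}),
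$$
\eps\ \ge\ \delta(A,B_k)\ \ge\ \delta+w+\eps-\delta(A,X_j).
$$
Thus $\delta(A,X_j)\ge\delta+w$. The mirror image of Corollary~\ref{inside}(b) gives a subfield $H_1\subset H$ adapted to $(A,X_j)$. Since $|B|\equiv|X_j|-w\pmod h$, we have $\rho_{h_1}(|B|)\le\rho_{h_1}(|X_j|)+w$. It follows that
$$
\delta+\rho_{h_1}(r)+\rho_{h_1}(|B|)\ \le\ \delta(A,X_j)+\rho_{h_1}(r)+\rho_{h_1}(|X_j|)\ \le\ h_1.
$$
So $H_1$ is adapted to $(A,B)$.

\smallskip
\noindent\emph{At least two strict steps.} We show that this case does not occur. Let $j<l$ be the first two strict indices. By (\ref{neutral}) and (\ref{strict}), we have $\delta(A,B_l)\ge\delta+\eps>\eps$. Hence $AB_l=L$, and in particular $n<\infty$. By (\ref{room}) and (\ref{growth}),
$$
r\le n-|AB|\le2(h-\eps).
$$
Thus $|P|=r+h-\eps<3h$, and so $|P|=2h$. Put $Z=(AB_j)^\perp$. As $AB_{l-1}=AB_j$ and $AB_l=L$, inequality (\ref{growth}) gives $|Z|\le h-\eps$. As $AB_{j-1}=AB$, it also gives $|Z|\ge r-(h-\eps)=2\eps$. Finally, the trio $(A,B_j,Z)$ shows that
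$$
\delta(Z,A)\ \ge\ \delta(A,B_j)\ \ge\ \delta+\eps/2.
$$
This contradicts Lemma~\ref{ranktwo}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{main}]
We must show that $L$ has property (P). Suppose first that $n<\infty$, and argue by induction on $n$. Let $A,B$ be nonzero subspaces with $\delta=\delta(A,B)\ge1$. If $AB=L$, then $L$ is adapted to $(A,B)$.

Otherwise $(A,B,(AB)^\perp)$ is a trio of deficiency $\delta$. Permute it cyclically and, if necessary, pass to the opposite ring. We obtain a trio $(A',B',C')$ in which $A'$ has the least dimension and has a right atom $H$. Then
$$
|A'|+|A'B'|\le|C'|+|A'B'|\le n.
$$
Since $h<n$, the subfields of $H$ have property (P). Proposition~\ref{key} gives a subfield $H_1$ adapted to $(A',B')$. As $\delta\le\delta(A',B')$, we get $\delta+\rho_{h_1}(|A'|)+\rho_{h_1}(|B'|)\le h_1$. By Lemma~\ref{symmetry}, $H_1$ is adapted to $(A,B)$.

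If $n=\infty$, then every nonzero subspace $A$ has a right atom. Its subfields have property (P) by the finite-dimensional case. So Proposition~\ref{key} applies to every pair $(A,B)$.
\end{proof}

\section{Optimality}\label{optimality}

We turn to constructions. Call a $K$-subalgebra $R\subset L$, possibly of infinite dimension, \emph{$h$-good} if, for all positive integers $a,b$ with $ah,bh\le\dim_KR$, it contains subspaces $A,B$ with
$$
|A|=ah,\qquad |B|=bh,\qquad |AB|\le(a+b-1)h.
$$
A subfield of dimension $h$ is $h$-good. If $L$ is $h$-good and $h$ is the dimension of a subfield, we may take $a=\lceil r/h\rceil$, $b=\lceil s/h\rceil$ and pass to subspaces of $A$ and $B$. This gives
\begin{equation}\label{upper}
\mu_{K,L}(r,s)\le(\lceil r/h\rceil+\lceil s/h\rceil-1)h.
\end{equation}
The following lemma is a twisted form of the construction in \cite[Section 7]{EKL}.

\begin{lemma}\label{step}
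Let $M$ be an $h$-good subfield whose dimension $m$ is a multiple of $h$. Let $u\ne0$ satisfy $uM=Mu$. Then $M[u]=\sum_{j\ge0}Mu^j$ is $h$-good.
\end{lemma}
\begin{proof}
Let $d\le\infty$ be the dimension of $M[u]$ as a left $M$-space. The powers $u^j$ with $0\le j<d$ are independent over $M$. Indeed, if $u^e\in\sum_{j<e}Mu^j$, then this sum is stable under right multiplication by $u$ and equals $M[u]$.

Given $ah,bh\le dm$, write $ah=qm+a_0h$ and $bh=q'm+b_0h$, with $1\le a_0,b_0\le m/h$ and $0\le q,q'<d$. Choose $A_0,B_0\subset M$ of dimensions $a_0h,b_0h$ with $|A_0B_0|\le(a_0+b_0-1)h$. Put
$$
A=\bigoplus_{j<q}Mu^j\oplus u^qA_0,\qquad B=\bigoplus_{j<q'}Mu^j\oplus B_0u^{q'}.
$$
Then $|A|=ah$, $|B|=bh$, and
$$
AB\subset\sum_{j<q+q'}Mu^j+u^qA_0B_0u^{q'}.
$$
Hence $|AB|\le(q+q')m+(a_0+b_0-1)h=(a+b-1)h$.
\end{proof}

In infinite dimension, a classical fact supplies the elements $u$.

\begin{lemma}\label{centralizer}
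If $n=\infty$, the centralizer $C$ of any subfield $M$ has infinite dimension over $K$.
\end{lemma}
\begin{proof}
Let $R$ be the ring of additive maps $L\to L$ generated by the maps $x\mapsto cx\eta$, with $c\in L$ and $\eta\in M$. As a left $L$-space, $R$ has dimension at most $|M|$. The $R$-module $L$ is simple, and its endomorphisms are the right multiplications by elements of $C$. Let $x_1,\dots,x_k\in L$ be right independent over $C$. By the density theorem, the left $L$-linear map $R\to L^k$ given by $f\mapsto(f(x_1),\dots,f(x_k))$ is onto. So $k\le|M|$, and $\dim_KL\le|M|\dim_KC$.
\end{proof}

\begin{proof}[Proof of the equality in Theorem~\ref{main}]
Let $n=\infty$, and let $H$ be a subfield. Start with $M_0=H$. As long as $M_i$ is finite-dimensional, Lemma~\ref{centralizer} provides an element $u_i\notin M_i$ centralizing $M_i$, and we set $M_{i+1}=M_i[u_i]$. By Lemma~\ref{step}, all the $M_i$ are $h$-good. Either one of them has infinite dimension, or their dimensions are unbounded. In both cases $L$ is $h$-good. So (\ref{upper}) holds for every subfield $H$, and $\mu_{K,L}\le\kappa_{K,L}$.
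\end{proof}

If $L$ is commutative and $n<\infty$, any $u\notin M_i$ will do. So the known commutative case is recovered as well.

\medskip
\begin{proof}[Proof of Theorem~\ref{finite}(i)]
Fix $p$, and let $K=M_0\subset\dots\subset M_k$ be the given tower in $L_p$. Let $C_i$ be the centralizer of $M_i$ in $L_p$. By the double centralizer theorem, the subfields
$$
K=M_0\subset\dots\subset M_k=C_k\subset\dots\subset C_0=L_p
$$
have dimensions $1,p,\dots,p^{2k}$.

Each member of this chain is obtained from the previous one by adjoining an element which normalizes it. This is clear for the $M_i$. By the Skolem--Noether theorem, some $u\in C_i$ induces by conjugation a generator of ${\rm Gal}(M_{i+1}/M_i)$. This $u$ normalizes $C_{i+1}$ and does not belong to it. Since the index is prime, $C_i=C_{i+1}[u]$.

Taking the tensor product of one member from each chain, we obtain a subfield $H$ of any prescribed dimension $h\mid n$. We can climb from $H$ to $L$ by moving up one chain at a time. By Lemma~\ref{step}, $L$ is $h$-good. Thus (\ref{upper}) holds for all $h\mid n$, and Theorem~\ref{main} gives the reverse inequality.
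\end{proof}

\section{Examples}\label{examples}

\begin{example}[Rational functions]
Let $D$ be a finite-dimensional division $K$-algebra, and let $L=D\otimes_KK(t)\subset D((t))$. A nonzero element of $L$ which is algebraic over $K$ has $t$-adic valuation $0$. So taking constant terms embeds every subfield of $L$ into $D$, and Theorem~\ref{main} gives
$$
\mu_{K,L}(r,s)=\min_h\,(\lceil r/h\rceil+\lceil s/h\rceil-1)h
$$
for all $r,s\ge1$, where $h$ ranges over the dimensions of the subfields of $D$. For the real quaternions, these dimensions are $1,2,4$.
\end{example}

\begin{example}[Cyclic algebras]
If $L$ is cyclic with center $K$, then its primary components are cyclic, and Theorem~\ref{finite}(i) applies. This covers all finite-dimensional central division algebras over local and global fields. In degree $5$, for instance, $\mu_{K,L}(7,7)=13$, whereas (\ref{olsonbound}) with $h=5$ gives only $10$.
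\end{example}

\begin{example}[Small degrees]
Central division algebras of degrees $2$ and $3$ are cyclic, and those of degree $4$ have a Galois maximal subfield, by classical theorems of Wedderburn and Albert. Belmans and Van den Bergh \cite{BVdB} have recently proved that those of degree $5$ are cyclic. Hence $\mu_{K,L}=\kappa_{K,L}$ whenever $L$ has center $K$ and degree dividing $60$.
\end{example}

\section{A counterexample in finite dimension}\label{counter}

To show that the lower bound is not always attained, we need some structure on extremal trios.

\begin{lemma}\label{bimodule}
Let $n<\infty$, and let $(A,B,C)$ be a trio of deficiency $\delta$. Suppose that $|B|\le|C|$ and $\eps(A)=\eps(C)=\delta$. Then there are subfields $H',H''$ of dimension at least $\delta$ such that $H'TH''=T$ for $T=A$ or for $T=B$.
\end{lemma}
\begin{proof}
The space $B$ is a right fragment of $A$. Let $H\ni1$ be a right fragment of $A$ of least dimension. Then $|H|+|AB|\le|B|+n-|C|\le n$. By Lemma~\ref{atom}, $H$ is a subfield and $HB=B$. Also $h\ge\delta(A,H)=\delta$. Now $(AH,B,C)$ is a trio, so its deficiency is at most $\eps(C)=\delta$. Hence $AH=A$.

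Next, $A$ is a right fragment and $B$ a left fragment of $C$. Let $H_1$ be an atom of $C$, so that $h_1\ge\delta$. By Lemma~\ref{atom} and its mirror image, we have $H_1A=A$ if $H_1$ is a right atom, and $BH_1=B$ if it is a left atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}(ii)]
Let $f\in\Q[x]$ have degree $8$ and Galois group $S_8$, with roots $\theta_1,\dots,\theta_8$. The fields
$$
F=\Q(\theta_1),\qquad E=\Q(\theta_1+\theta_2,\theta_1\theta_2),\qquad N=\Q(\theta_1,\theta_2)
$$
have degrees $8$, $28$ and $56$. There is no field strictly between $\Q$ and $F$.

By Chebotarev's theorem, there are two primes, unramified in the splitting field of $f$, whose Frobenius elements are $7$-cycles. Let $D$ be the central division algebra over $\Q$ with invariants $1/7$ and $-1/7$ at these primes and $0$ elsewhere. It has degree $7$. Set
$$
L=D\otimes_\Q F.
$$
Since $7$ and $8$ are coprime, $L$ is a division ring. It has center $F$, and dimension $392$ over $K=\Q$.

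A $7$-cycle permutes the $28$ pairs of roots in orbits of length $7$. So all local degrees of $E$ above the two primes are $7$, and $E$ splits $D$. Therefore $N$ splits $L$. As $[N:F]=7$, the field $N$ embeds in $L$. In particular, $L$ has a subfield of dimension $28$.

\smallskip
\noindent\emph{The subfields of $L$.} For any subfield $H$, the subfield $HF$ has dimension $1$, $7$ or $49$ over $F$. Suppose that $HF=L$. Then the center of $H$ lies in $F$, so it is $F$ or $\Q$. In the first case $H=L$. In the second, $H\otimes_\Q F$ is simple, hence isomorphic to $L$, and $h=49$. If $HF\ne L$, then $HF$ is commutative and $h\mid56$.

For $r=s=84$, the values $h=28,49,56,392$ give the terms $140$, $147$, $168$, $392$ in the definition of $\kappa_{\Q,L}$. Any $h\le14$ gives at least $154$. Thus $\kappa_{\Q,L}(84,84)=140$.

Suppose that $h=28$. Then $HF=H(\theta_1)$ has dimension $56$, so $f$ has a quadratic factor over $H$. The coefficients of this factor generate a copy of $E$, whence $H\cong E$. The centralizer of $H$ in $L$ is that of the maximal commutative subfield $HF$. It therefore has dimension $56$.

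\smallskip
\noindent\emph{The bound is not attained.} Assume that $|A|=|B|=84$ and $|AB|=140$. Put $C=(AB)^\perp$. Then $|C|=252$, and the trio $(A,B,C)$ has deficiency $28$. We claim that $\eps(A)=\eps(C)=28$.

Both numbers are at least $28$. By (\ref{residue}), an atom of $A$ or of $C$ has dimension $h\in\{28,49,56\}$. Since $84\equiv252\equiv28\pmod{56}$, the claim follows from (\ref{residue}) once we exclude $h=49$. For $C$, this value would give $\eps(C)=7$, which is too small. Suppose that $A$ has an atom of dimension $49$. Apply Proposition~\ref{key} to $(A,B)$ if it is a right atom, and its mirror image to $(C,A)$ if it is a left atom. We obtain an adapted subfield whose dimension divides $49$ and is at least $28$, so equals $49$. This is impossible, because $\rho_{49}(84)=14$, $\rho_{49}(252)=42$ and $28+14+14>49$. The claim is proved.

Lemma~\ref{bimodule} now gives a subspace $T$ of dimension $84$ with $H'TH''=T$. The dimensions of $H'$ and $H''$ are at least $28$ and divide $84$, so both are $28$. Thus $T$ is a module over $H'\otimes_\Q H''\cong E\otimes_\Q E$. The stabilizer in $S_8$ of a pair has orbits of lengths $1,12,15$ on pairs. So this algebra is a product of three fields, of degrees $28$, $336$ and $420$. As $|T|=84$, it acts on $T$ through the first factor. Hence there is an isomorphism $\phi:H''\to H'$ with
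$$
x\eta=\phi(\eta)x\qquad(x\in T,\ \eta\in H'').
$$
For $0\ne x\in T$, the space $x^{-1}T$ then centralizes $H''$. But it has dimension $84>56$, a contradiction. Together with Theorem~\ref{main}, this proves that $\mu_{\Q,L}(84,84)>140$.
\end{proof}

\section{Division algebras of prime degree}\label{prime}

In the above example, $K$ is smaller than the center of $L$. When $K$ is the full center, the problem is tied to cyclicity. We shall need the following result \cite{RS}.

\begin{theorem}[Rowen and Saltman]\label{dihedral}
Let $m$ be odd, and let $K$ contain a primitive $m$-th root of unity. A central simple $K$-algebra of degree $m$ which is split by a Galois extension with dihedral group of order $2m$ is cyclic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{finite}(iii)]
If $L$ is cyclic, then $\mu_{K,L}=\kappa_{K,L}$ by Theorem~\ref{finite}(i). Since $L$ is always cyclic for $p\le3$, we may assume for the converse that $p\ge5$. The subfields of $L$ have dimensions $1,p,p^2$, so $\kappa_{K,L}(2p,2p)=3p$. We show that the single equality $\mu_{K,L}(2p,2p)=3p$ forces $L$ to be cyclic.

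Let $|A|=|B|=2p$ and $|AB|=3p$, and put $C=(AB)^\perp$. Then $|C|=p^2-3p\ge|B|$, and the trio $(A,B,C)$ has deficiency $p$. Atoms have dimension at most $p$, so $\eps(A)=\eps(C)=p$. Lemma~\ref{bimodule} gives a subspace $T$ of dimension $2p$, and subfields $H',H''$ of dimension $p$, with $H'TH''=T$.

The subfields $H'$ and $H''$ are commutative. They are separable over $K$, because the characteristic is not $p$. So $H'\otimes_KH''$ is a product of separable field extensions of $K$, each of degree divisible by $p$. As a module over this algebra, $T$ is either simple or the sum of two simple modules of dimension $p$.

In the second case, $T=xH''\oplus yH''$ with $H'x=xH''$ and $H'y=yH''$. Then $x^{-1}y$ normalizes $H''$ and does not belong to it. Since $H''$ is its own centralizer, it has a nontrivial $K$-automorphism. So $H''$ is cyclic over $K$.

In the first case, $H'\otimes_KH''$ has a factor $N$ of degree $2p$. The images of $H'$ and $H''$ generate $N$, so they are distinct subfields of index $2$, and their intersection is $K$. They are the fixed fields of two distinct involutions of $N$, and the group generated by these involutions has fixed field $K$. Thus $N/K$ is Galois, with dihedral group of order $2p$. As $N$ contains a copy of $H'$, it splits $L$. By Theorem~\ref{dihedral}, $L$ is cyclic.
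\end{proof}

We leave the following question open.

\begin{question}
Is $\mu_{K,L}=\kappa_{K,L}$ whenever $L$ is finite-dimensional with center exactly $K$?
\end{question}

By Theorem~\ref{finite}(iii), a positive answer would settle Albert's cyclicity problem in every prime degree $p$, over fields containing a primitive $p$-th root of unity. That problem remains open for $p\ge7$; see \cite{BVdB}.

\section{Product sets in arbitrary groups}

\begin{proof}[Proof of Theorem~\ref{groups}]
We read Sections~\ref{atoms} and~\ref{lower} with $G$ in place of $L$ and $n=|G|$. Subspaces become finite subsets, with $|X|$ the cardinality and $XY$ the product set. The zero subspace becomes the empty set, and sums become unions. Subfields become finite subgroups, with $K$ replaced by $\{1\}$. An $H$-subspace becomes a union of cosets of $H$, and an $H$-basis becomes a set of coset representatives.

For finite $G$, the condition $\tau(X)=0$ becomes $1\notin X$, and $X^\perp=G\setminus X^{-1}$. We still have $|X^\perp|=n-|X|$ and $X^{\perp\perp}=X$. The inclusion $Y\subset X^\perp$ is equivalent to $1\notin XY$, and to $1\notin YX$. These are the properties of duality that were used.

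Two further passages involve linear algebra. In Lemma~\ref{flag}, we have $Y_i=(Y\cap Hy_i)y_i^{-1}$, and the relations $|Y|=\sum|Y_i|$ and $|XY|=\sum|XY_i|$ are clear. In Lemma~\ref{gap}, instead of using a linear form, choose $a_k\in A$ such that $a_kH\not\subset AX$, and put $V=P\setminus a_kH$. Then $A\cup V=a_kA_k\cup V$ and $A_kX\ne H$, as that proof requires. All other steps hold word for word, and they show that $G$ has property (P).
\end{proof}

\end{document}
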